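\documentclass{amsart}
\usepackage{amssymb,amsthm,amsmath}
\usepackage[hidelinks]{hyperref}

\newcommand{\fa}{\mathfrak{a}}
\newcommand{\fp}{\mathfrak{p}}
\newcommand{\ZZ}{\mathbb{Z}}
\newcommand{\QQ}{\mathbb{Q}}
\newcommand{\cA}{\mathcal{A}}
\newcommand{\cC}{\mathcal{C}}
\newcommand{\cE}{\mathcal{E}}
\newcommand{\cF}{\mathcal{F}}
\newcommand{\cG}{\mathcal{G}}
\newcommand{\cW}{\mathcal{W}}
\newcommand{\sfC}{\mathsf{C}}
\newcommand{\sfK}{\mathsf{K}}
\newcommand{\sfD}{\mathsf{D}}
\newcommand{\Lotimes}{\otimes^{\mathrm{L}}}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\RHom}{RHom}
\DeclareMathOperator{\End}{End}
\DeclareMathOperator{\Ext}{Ext}
\DeclareMathOperator{\Tor}{Tor}
\DeclareMathOperator{\HH}{H}
\DeclareMathOperator{\im}{im}
\DeclareMathOperator{\coker}{coker}
\DeclareMathOperator{\cone}{cone}
\DeclareMathOperator{\Spec}{Spec}
\DeclareMathOperator{\cosupp}{cosupp}
\DeclareMathOperator{\fd}{fd}

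\numberwithin{equation}{section}
\theoremstyle{plain}
\newtheorem{thm}[equation]{Theorem}
\newtheorem*{thm*}{Theorem}
\newtheorem{prp}[equation]{Proposition}
\newtheorem{cor}[equation]{Corollary}
\newtheorem{lem}[equation]{Lemma}
\newtheorem{fct}[equation]{Fact}
\theoremstyle{definition}
\newtheorem{rmk}[equation]{Remark}
\newtheorem{exa}[equation]{Example}
\newtheorem{qst}[equation]{Question}

\title[Minimal complexes of flat cotorsion modules]{Minimal complexes of flat cotorsion modules\\ over arbitrary rings}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Over any associative ring, we prove that a complex of flat cotorsion modules splits into a minimal summand and a contractible summand, both unique up to isomorphism. This answers a question of Nakamura and Thompson, who obtained such a splitting over commutative noetherian rings of finite Krull dimension. Our theorem holds for complexes of injective objects in any exact category with exact direct limits. It gives minimal semi-flat-cotorsion replacements over all rings, all DG rings, and all quasi-compact semi-separated schemes. Over a commutative noetherian ring we also prove a converse: among classes of flat modules whose semi-flat complexes describe the derived category, only the flat cotorsion modules provide minimal replacements. Finally, we compute the terms of the minimal replacement of any unbounded complex over such a ring.
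\end{abstract}

\maketitle

\section*{Introduction}
\noindent
Invariants such as Bass numbers and Betti numbers are read off from resolutions that have no homotopically redundant part. In the terminology of Avramov and Martsinkovsky \cite{AM02}, such resolutions are \emph{minimal}: the only homotopy equivalences from the complex to itself are isomorphisms. For injective modules the redundant part can always be split off, over any ring; see Avramov, Foxby, and Halperin \cite{AFH} and Krause \cite[Appendix B]{Kra05}. For projective modules this requires projective covers, and so, by work of Bass \cite{Bas60}, it requires the ring to be perfect.

Nakamura and Thompson \cite{NT20} propose to use flat cotorsion modules in place of projective ones. For a commutative noetherian ring of finite Krull dimension, they split any complex of flat cotorsion modules into a minimal and a contractible summand, and deduce that all complexes have minimal semi-flat-cotorsion replacements. Their proof is an induction on dimension, based on Enochs' structure theorem \cite{Eno84}. They ask in \cite[Question A.10]{NT20} whether the splitting exists over every associative ring, and confirm this for acyclic complexes and for left perfect rings. Earlier, Thompson \cite{Tho19} had constructed minimal replacements of modules, and Christensen and Thompson \cite{CT19} had constructed pure-minimal semi-flat replacements, which exist over any ring but are not unique. Later applications by Christensen, Ferraro, and Thompson \cite{CFT23} retain the hypothesis of finite Krull dimension, and to our knowledge the question has remained open. We answer it affirmatively.

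\begin{thm*}[See \ref{main} and \ref{main_ring}]
Let $A$ be any ring. Every complex of flat cotorsion $A$-modules is the direct sum of a minimal complex and a contractible complex, and both summands are unique up to isomorphism. The same holds for complexes of injective objects in any exact category with exact direct limits.
\end{thm*}

The proof, in Section \ref{section_split}, uses neither a structure theorem nor an induction. Its main input is a theorem of Guil Asensio and Herzog \cite{GH04} on cotorsion rings, which we apply to endomorphism rings of contractible complexes. The whole contractible summand is then cut out by one explicit idempotent. In Section \ref{section_min} we give criteria for minimality over any ring and deduce:

\begin{thm*}[See \ref{exists}]
Over any ring, every complex has a minimal semi-flat-cotorsion replacement, unique up to isomorphism of complexes.
\end{thm*}

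Other classes of flat modules, such as the projective modules, also describe the derived category, so one may ask whether any of them supports a comparable theory. In Section \ref{section_converse} we show that over a commutative noetherian ring none does.

\begin{thm*}[See \ref{converse} and \ref{intrinsic}]
Let $R$ be a commutative noetherian ring and $\cW$ a class of flat $R$-modules closed under finite direct sums and direct summands. Assume that the canonical functor from the homotopy category of semi-flat complexes of modules in $\cW$ to the derived category is fully faithful. Every $R$-complex is isomorphic in the derived category to a minimal semi-flat complex of modules in $\cW$ if and only if $\cW$ is the class of flat cotorsion modules.
\end{thm*}

In Section \ref{section_terms} we determine the terms of the minimal replacement of an arbitrary complex over a commutative noetherian ring; see Theorem \ref{terms}. Earlier formulas \cite[Remark 4.5]{NT20} require boundedness. In particular, we identify the set of primes that occur in the replacement, which by \cite[Example 5.11]{NT20} can be larger than the cosupport.

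In the appendix we construct minimal replacements over DG rings and over quasi-compact semi-separated schemes; see Theorem \ref{DG} and Corollary \ref{schemes}. The latter case is an instance of a result on abelian model categories, Theorem \ref{model}.
\begin{equation*}
 * \ \ * \ \ *
\end{equation*}
\noindent
The letter $A$ denotes an associative ring with identity, and $R$ denotes a commutative noetherian ring of arbitrary Krull dimension. Modules are left modules unless stated otherwise, and classes of objects are closed under isomorphisms. Complexes are indexed cohomologically and may be unbounded; $Y$ is \emph{right bounded} if $Y^i=0$ for $i\gg0$. We write $\sfK(A)$ and $\sfD(A)$ for the homotopy and derived categories, and $J(S)$ for the Jacobson radical of a ring $S$. A direct limit is a colimit over a directed set.

\section{Splitting off contractible summands}\label{section_split}
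\noindent
Flat cotorsion modules are injective objects in the exact category of flat modules, and that category is closed under direct limits. In this section we show that these two properties suffice for the decomposition.

We refer to B\"uhler \cite{Buh10} for exact categories. An exact category $\cE$ has \emph{exact direct limits} if all direct limits exist in $\cE$ and every direct limit of conflations is a conflation. Idempotents split in such a category, since the image of an idempotent $e$ on $X$ is the direct limit of $X\xrightarrow{e}X\xrightarrow{e}\cdots$. We do not assume that $\cE$ has a generator or enough injective objects.

\begin{exa}\label{examples}
Let $\cG$ be an abelian category with exact direct limits, and let $\cE$ be a full additive subcategory closed under extensions and direct limits. Then $\cE$ is an exact category with exact direct limits, and an object $W\in\cE$ with $\Ext^1_\cG(E,W)=0$ for all $E\in\cE$ is injective in $\cE$.

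An $A$-module $C$ is \emph{cotorsion} if $\Ext^1_A(F,C)=0$ for all flat $A$-modules $F$. Thus flat cotorsion modules are injective objects when $\cE$ is the category of flat $A$-modules. The same definition and conclusion apply to graded modules over a graded ring, and to quasi-coherent sheaves on any scheme.
\end{exa}

A ring $S$ is \emph{semiregular} if $S/J(S)$ is von Neumann regular and idempotents lift modulo $J(S)$. The following is part of the main result of Guil Asensio and Herzog \cite{GH04}. They state it for left modules, but its conclusion is left-right symmetric.

\begin{fct}\label{GH}
A ring that is cotorsion as a left or right module over itself is semiregular.
\end{fct}

For cotorsion pairs of modules, the next lemma is due to Guil Asensio, Keskin T\"ut\"unc\"u, and Srivastava \cite[Lemma 5.1]{GKS15}, extending the flat case in \cite{GH04}. We adapt their tensor product argument to a category that need not have cokernels.

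\begin{lem}\label{End}
Let $\cE$ be an exact category with exact direct limits. If $W$ is injective in $\cE$, then $S=\End_\cE(W)$ is cotorsion as a right $S$-module. In particular, $S$ is semiregular.
\end{lem}

\begin{proof}
For $E\in\cE$, regard $\Hom_\cE(W,E)$ as a right $S$-module. Given a right $S$-module $F$, consider the functor $E\mapsto\Hom_S(F,\Hom_\cE(W,E))$. If $F=S^n$, it is represented by $W^n$. If $F$ is flat, then by Lazard's theorem $F=\varinjlim F_\lambda$ with each $F_\lambda$ finitely generated free, so the functor is represented by the direct limit of the corresponding objects. Yoneda's lemma now gives an additive functor $T$ from flat right $S$-modules to $\cE$ with a natural isomorphism
\begin{equation}\label{adjunction}
\Hom_\cE(TF,E)\cong\Hom_S(F,\Hom_\cE(W,E)).
\end{equation}
This isomorphism also shows that $T$ preserves direct limits.

Let $F=\varinjlim F_\lambda$ be as above, and choose an exact sequence $0\to K\to L\to F\to0$ with $L$ free. The module $K$ is flat. Pulling back along the maps $F_\lambda\to F$ expresses this sequence as a direct limit of split exact sequences $0\to K\to L_\lambda\to F_\lambda\to0$ of flat modules. Hence $TK\to TL\to TF$ is a direct limit of split conflations, and so it is a conflation. Since $W$ is injective, \eqref{adjunction} with $E=W$ shows that $\Hom_S(L,S)\to\Hom_S(K,S)$ is surjective. Thus $\Ext_S^1(F,S)=0$, and Fact \ref{GH} applies.
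\end{proof}

We next recall the radical of an additive category; see Kelly \cite{Kel64}. For morphisms $f\colon X\to Y$ and $g\colon Y\to X$, one has
\begin{equation}\label{Jacobson}
1_X-gf\text{ is invertible}\iff 1_Y-fg\text{ is invertible};
\end{equation}
indeed, if $u$ is inverse to $1_X-gf$, then $1_Y+fug$ is inverse to $1_Y-fg$. The morphism $f$ is \emph{radical} if these conditions hold for every $g$. Radical morphisms form a two-sided ideal, and the radical endomorphisms of $X$ are the elements of $J(\End X)$.

The next lemma is a form of Nicholson's description \cite{Nic76} of semiregular rings.

\begin{lem}\label{quasi_inverse}
Let $f\colon P\to I$ be a morphism in an additive category. If $\End(P\oplus I)$ is semiregular, then there is a morphism $g\colon I\to P$ such that $gfg=g$ and $f-fgf$ is radical.
\end{lem}

\begin{proof}
Set $S=\End(P\oplus I)$, and write $\equiv$ for congruence modulo $J(S)$. Let $a=\iota_If\pi_P\in S$, where $\iota$ and $\pi$ denote the inclusions and projections. Choose $c\in S$ with $aca\equiv a$ and an idempotent $e\in S$ with $e\equiv ca$. As $ecae\equiv e$, the element $ecae$ has an inverse $v$ in the ring $eSe$, and $v\equiv e$. For $b=vc$ we get
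\[
bab=v(ecae)vc=b\quad\text{and}\quad aba\equiv acaca\equiv a.
\]
Set $g=\pi_Pb\iota_I$. Then $gfg=\pi_Pbab\iota_I=g$, and $f-fgf=\pi_I(a-aba)\iota_P$ is radical.
\end{proof}

Let $\cA$ be an additive category in which idempotents split, and let $\cW$ be a class of objects closed under finite direct sums and direct summands. Write $\cA/\cW$ for the quotient of $\cA$ by the ideal of morphisms that factor through an object of $\cW$. We call an object $X$ \emph{$\cW$-minimal} if every endomorphism of $X$ in this ideal is radical.

\begin{lem}\label{unique}
The following hold.
\begin{enumerate}
\item[\normalfont(1)] A morphism between $\cW$-minimal objects that is invertible in $\cA/\cW$ is invertible in $\cA$.
\item[\normalfont(2)] An object $X$ is $\cW$-minimal if and only if every endomorphism of $X$ that is invertible in $\cA/\cW$ is invertible in $\cA$.
\item[\normalfont(3)] If $X'\oplus X''\cong Z'\oplus Z''$, where $X'$ and $Z'$ are $\cW$-minimal and $X'',Z''\in\cW$, then $X'\cong Z'$ and $X''\cong Z''$.
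\end{enumerate}
\end{lem}

\begin{proof}
(1): If $g$ is inverse to $f$ in $\cA/\cW$, then $1-gf$ and $1-fg$ are radical. Hence $gf$ and $fg$ are invertible, and so is $f$.

(2): The forward implication follows from (1). For the converse, let $h\in\End X$ factor through $\cW$. For every $g\in\End X$, the morphism $1-gh$ is the identity in $\cA/\cW$ and hence invertible. Thus $h$ is radical.

(3): A morphism in either direction between a $\cW$-minimal object and an object of $\cW$ is radical, by definition and \eqref{Jacobson}. So the off-diagonal part $r$ of an isomorphism $\varphi\colon X'\oplus X''\to Z'\oplus Z''$ is radical. The diagonal part $\varphi-r=\varphi(1-\varphi^{-1}r)$ is therefore an isomorphism.
\end{proof}

Recall that a \emph{$\cW$-precover} of $X$ is a morphism $P\to X$ with $P\in\cW$ through which every morphism from an object of $\cW$ to $X$ factors; \emph{$\cW$-preenvelopes} are defined dually. For the role of semiregular rings in the related problem of making a single approximation minimal, see Krause and Saor\'in \cite{KS98}.

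\begin{prp}\label{abstract_split}
Assume that $\End W$ is semiregular for every $W\in\cW$. If $X\in\cA$ has a $\cW$-precover and a $\cW$-preenvelope, then $X=X'\oplus X''$, where $X'$ is $\cW$-minimal and $X''\in\cW$.
\end{prp}

\begin{proof}
Let $p\colon P\to X$ be a $\cW$-precover and $j\colon X\to I$ a $\cW$-preenvelope. Apply Lemma \ref{quasi_inverse} to $f=jp$ to obtain $g\colon I\to P$, and set
\[
e=pgj\in\End X.
\]
Then $e^2=p(gfg)j=e$, so $X=X'\oplus X''$ with $X'=\ker e$ and $X''=\im e$. The identity of $X''$ factors through $P$, hence $X''\in\cW$.

Let $\iota\colon X'\to X$ and $\pi\colon X\to X'$ be the inclusion and projection, so that $\iota\pi=1-e$. Suppose that $h\in\End X'$ factors as $X'\xrightarrow{a}W\xrightarrow{b}X'$ with $W\in\cW$. We may write $a\pi=a'j$ and $\iota b=pb'$. With $t=b'a'\colon I\to P$, this gives $h=(\pi p)(tj\iota)$. The composite in the other order is
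\[
(tj\iota)(\pi p)=tj(1-e)p=t(f-fgf),
\]
which is radical. By \eqref{Jacobson}, the morphism $1-h$ is invertible. Since the endomorphisms of $X'$ that factor through $\cW$ form an ideal, all of them are radical.
\end{proof}

We can now prove the main result.

\begin{thm}\label{main}
Let $\cE$ be an exact category with exact direct limits. Every complex $Y$ of injective objects of $\cE$ has a decomposition $Y=Y'\oplus Y''$ with $Y'$ minimal and $Y''$ contractible. Both summands are unique up to isomorphism of complexes.
\end{thm}

\begin{proof}
The category $\sfC(\cE)$ of complexes, with degreewise conflations, is an exact category with exact direct limits. Let $\cA$ be its full subcategory of complexes of injective objects, and let $\cW$ be the class of contractible complexes in $\cA$. Idempotents split in $\cA$, and $\cW$ is closed under finite direct sums and direct summands.

For $X\in\cA$, the complex $\cone(1_X)$ belongs to $\cW$. It has terms $X^i\oplus X^{i+1}$ and differential $\left[\begin{smallmatrix}d&1\\0&-d\end{smallmatrix}\right]$. A graded map $Z\to\cone(1_X)$ with components $a$ and $b$ is a chain map exactly when $b=ad-da$. Thus there is an isomorphism
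\begin{equation}\label{cone}
\Hom_{\sfC(\cE)}(Z,\cone(1_X))\cong\textstyle\prod_{i\in\ZZ}\Hom_\cE(Z^i,X^i),
\end{equation}
natural in $Z$, and so $\cone(1_X)$ is injective in $\sfC(\cE)$. If $X$ is contractible, then it is a direct summand of $\cone(1_X)$. Hence every object of $\cW$ is injective in $\sfC(\cE)$, and has a semiregular endomorphism ring by Lemma \ref{End}.

A chain map $X\to Z$ is null-homotopic if and only if it factors through the canonical map $X\to\cone(1_X)$, if and only if it factors through the canonical map $\cone(1_Z)[-1]\to Z$. It follows that $\cA/\cW$ is the homotopy category of $\cA$. By Lemma \ref{unique}(2), the $\cW$-minimal complexes are therefore the minimal ones. It also follows that $\cone(1_Y)[-1]\to Y$ is a $\cW$-precover and $Y\to\cone(1_Y)$ is a $\cW$-preenvelope. Now apply Proposition \ref{abstract_split} and Lemma \ref{unique}(3).
\end{proof}

In view of Example \ref{examples}, we obtain the answer to \cite[Question A.10]{NT20}.

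\begin{cor}\label{main_ring}
Let $Y$ be a complex of flat cotorsion modules over any ring, or a complex of flat cotorsion quasi-coherent sheaves on any scheme. Then $Y=Y'\oplus Y''$ with $Y'$ minimal and $Y''$ contractible, and both summands are unique up to isomorphism.\qed
\end{cor}

\begin{rmk}
If $A$ is right coherent, then flat cotorsion $A$-modules are pure-injective; see \cite[\S3.2]{Xu96}. They can then be viewed as injective objects in a functor category, and the decomposition can also be deduced from \cite[Proposition B.2]{Kra05}. This route is not available in general. Zimmermann \cite{Zim82} constructs a ring that is artinian on one side and not pure-injective as a module over itself on that side. That module is flat cotorsion, since the ring is perfect.
\end{rmk}

\section{Minimality criteria and minimal replacements}\label{section_min}
\noindent
Over commutative noetherian rings, minimality can be tested one prime at a time; see \cite[Theorem 3.5]{Tho19} and \cite[Theorem 2.3]{NT20}. Here we give criteria that are valid over any ring, and then pass to the derived category. The first lemma is standard, at least for Krull--Schmidt categories; compare \cite[\S2]{Gru22}.

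\begin{lem}\label{radical}
A complex $Y$ over an additive category is minimal if and only if each differential $d^i\colon Y^i\to Y^{i+1}$ is radical.
\end{lem}

\begin{proof}
Assume that $Y$ is minimal, and regard a morphism $s\colon Y^{i+1}\to Y^i$ as a homotopy with a single nonzero component. Then $1-ds-sd$ is an automorphism of $Y$, and its component in degree $i$ is $1-sd^i$. So $d^i$ is radical.

Conversely, if all $d^i$ are radical, then so are the components of any null-homotopic endomorphism of $Y$. Hence an endomorphism homotopic to the identity is invertible. If $f\colon Y\to Y$ has a homotopy inverse $g$, then $fg$ and $gf$ are invertible, and so is $f$.
\end{proof}

We use the terminology of \cite[Appendix A]{NT20}. An $A$-complex $P$ is \emph{pure acyclic} if $N\otimes_AP$ is acyclic for all right $A$-modules $N$. A complex $F$ of flat modules is \emph{semi-flat} if $-\otimes_AF$ preserves acyclicity; this is automatic when $F$ is right bounded. A complex $C$ of cotorsion modules is \emph{semi-cotorsion} if $\Hom_A(P,C)$ is acyclic for each pure acyclic complex $P$ of flat modules. A \emph{semi-flat-cotorsion replacement} of $X$ is a complex that has both properties and is isomorphic to $X$ in $\sfD(A)$. We need three known results.

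\begin{fct}\label{known}
The following hold over any ring $A$.
\begin{enumerate}
\item[\normalfont(1)] Every complex of cotorsion modules is semi-cotorsion.
\item[\normalfont(2)] If $F$ is semi-flat and $C$ is semi-cotorsion, then $\Hom_A(F,C)$ represents $\RHom_A(F,C)$, and $\Hom_{\sfK(A)}(F,C)\to\Hom_{\sfD(A)}(F,C)$ is bijective.
\item[\normalfont(3)] Every complex has a semi-flat-cotorsion replacement.
\end{enumerate}
\end{fct}
\noindent
Part (1) is due to Bazzoni, Cort\'es-Izurdiaga, and Estrada \cite[Theorem 1.3]{BCE20}, and for flat cotorsion modules to \v{S}\v{t}ov\'{\i}\v{c}ek \cite[Theorem 5.4]{Sto14}. Part (2) is \cite[(A.1) and (A.2)]{NT20}. Part (3) follows from work of Gillespie \cite{Gil04}; see \cite[Theorem A.6]{NT20}.

Christensen and Thompson \cite[\S3]{CT19} study \emph{pure-minimal} complexes. These are the complexes with no nonzero pure acyclic subcomplex that is a pure submodule in each degree. They show that for complexes of flat modules, neither of minimality and pure-minimality implies the other. For flat cotorsion modules the notions agree.

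\begin{thm}\label{criteria}
For a complex $Y$ of flat cotorsion $A$-modules, the following are equivalent:
\begin{enumerate}
\item[\normalfont(1)] $Y$ is minimal.
\item[\normalfont(2)] $Y$ is pure-minimal.
\item[\normalfont(3)] $Y$ has no nonzero contractible direct summand.
\item[\normalfont(4)] Each differential of $Y$ is radical.
\end{enumerate}
\end{thm}

\begin{proof}
$(1)\Rightarrow(2)$: Let $Z\subseteq Y$ be a pure acyclic subcomplex with each $Z^i$ pure in $Y^i$. The modules $Z^i$ and $Y^i/Z^i$ are flat. By Fact \ref{known}(1), the inclusion $Z\to Y$ equals $ds+sd$ for some maps $s^i\colon Z^i\to Y^{i-1}$. As $\Ext_A^1(Y^i/Z^i,Y^{i-1})=0$, these extend to maps $t^i\colon Y^i\to Y^{i-1}$. The endomorphism $1-dt-td$ of $Y$ is invertible by (1), and it vanishes on $Z$. Thus $Z=0$.

$(2)\Rightarrow(3)$: A contractible direct summand is pure acyclic and degreewise pure.

$(3)\Rightarrow(1)$: Apply Corollary \ref{main_ring}.

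$(1)\Leftrightarrow(4)$: This is Lemma \ref{radical}.
\end{proof}

The flat dimension $\fd_AX$ of a complex $X$ is the infimum of the integers $n$ such that $X$ is isomorphic in $\sfD(A)$ to a semi-flat complex $F$ with $F^i=0$ for $i<-n$.

\begin{thm}\label{exists}
Every $A$-complex $X$ has a minimal semi-flat-cotorsion replacement $Y$, unique up to isomorphism of complexes. Every semi-flat-cotorsion replacement of $X$ is isomorphic to the direct sum of $Y$ and a contractible complex. Moreover,
\[
\fd_AX=\sup\{i\mid Y^{-i}\neq0\}.
\]
\end{thm}

\begin{proof}
A semi-flat-cotorsion replacement exists by Fact \ref{known}(3). By Corollary \ref{main_ring}, any such replacement is the direct sum of a contractible complex and a minimal complex, and the latter is again a semi-flat-cotorsion replacement. Two minimal replacements are homotopy equivalent by Fact \ref{known}(2), and hence isomorphic by Lemma \ref{unique}(1). This proves the first two assertions.

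As $Y$ is semi-flat, it remains to show that $\fd_AX\leq n$ implies $Y^i=0$ for $i<-n$. If $\fd_AX\leq n$, then $\HH^i(N\otimes_AY)=0$ for all right modules $N$ and all $i<-n$. Taking $N=A$ shows that $\cdots\to Y^{-n-1}\to Y^{-n}$ is a flat resolution of $C=\coker d^{-n-1}$. For arbitrary $N$ we then get $\Tor_1^A(N,C)=0$, so $C$ is flat. The subcomplex
\[
\cdots\longrightarrow Y^{-n-2}\longrightarrow Y^{-n-1}\longrightarrow\im d^{-n-1}\longrightarrow0
\]
of $Y$ is therefore degreewise pure. It is also a right bounded acyclic complex of flat modules, hence pure acyclic. By Theorem \ref{criteria} it is zero.
\end{proof}

\section{Characterizing flat cotorsion modules by minimality}\label{section_converse}
\noindent
We now turn to a commutative noetherian ring $R$, and show that the decomposition in Corollary \ref{main_ring} singles out the flat cotorsion modules.

A \emph{cotorsion pair} $(\cF,\cC)$ consists of two classes of $R$-modules such that $\cF$ is the left $\Ext^1$-orthogonal of $\cC$ and $\cC$ is the right $\Ext^1$-orthogonal of $\cF$. It is \emph{hereditary} if $\Ext_R^i(F,C)=0$ for all $F\in\cF$, $C\in\cC$, and $i>0$. In that case $\cF$ is closed under kernels of surjections and $\cC$ is closed under cokernels of injections. It is \emph{complete} if every module $M$ fits into exact sequences
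\[
0\to C\to F\to M\to0\quad\text{and}\quad0\to M\to C'\to F'\to0
\]
with $F,F'\in\cF$ and $C,C'\in\cC$.

\begin{thm}\label{converse}
Let $(\cF,\cC)$ be a complete hereditary cotorsion pair of $R$-modules such that all modules in $\cF$ are flat, and set $\cW=\cF\cap\cC$. The following are equivalent:
\begin{enumerate}
\item[\normalfont(1)] $\cF$ is the class of all flat $R$-modules.
\item[\normalfont(2)] Every complex of modules in $\cW$ is the direct sum of a minimal complex and a contractible complex.
\item[\normalfont(3)] Every right bounded complex of modules in $\cW$ is the direct sum of a minimal complex and a contractible complex.
\end{enumerate}
\end{thm}

The proof relies on lifting certain homomorphisms modulo a prime ideal, and the next two lemmas prepare for this. In both, $(\cF,\cC)$ is as in the theorem and satisfies condition (3). We say that an ideal $\fa$ \emph{acts radically} on a module $U$ if multiplication by each element of $\fa$ is a radical endomorphism of $U$. This can be checked on generators of $\fa$, and it passes to direct summands of $U$.

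\begin{lem}\label{fitting}
Let $\fa$ be an ideal of $R$.
\begin{enumerate}
\item[\normalfont(1)] Each $W\in\cW$ decomposes as $W=U\oplus V$, where $\fa$ acts radically on $U$ and $\fa V=V$.
\item[\normalfont(2)] If $\fa$ acts radically on $U\in\cW$ and $\fa U=U$, then $U=0$.
\end{enumerate}
\end{lem}

\begin{proof}
(1): First let $\fa=(x)$. Decompose the two-term complex $W\xrightarrow{x}W$ into a minimal and a contractible summand. The differential of the former is radical by Lemma \ref{radical}, and that of the latter is an isomorphism. Extend the inverse of this isomorphism by zero to an endomorphism $g$ of $W$. Then $gxg=g$, and $x-xgx$ is radical. As $x$ is central in $\End_R W$, the element $e=xg$ is an idempotent commuting with $g$. Set $V=eW$ and $U=(1-e)W$. On $V$, the map $g$ is inverse to $x$. On $U$, multiplication by $x$ is induced by $x(1-e)=x-xgx$, so it is radical.

For $\fa=(x_1,\dots,x_n)$, apply this to $x_1$ and $W$, then to $x_2$ and the summand on which $x_1$ acts radically, and so on. Let $U$ be the summand that remains at the end, and let $V$ be the sum of those split off along the way.

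(2): Let $K$ be the Koszul complex on generators of $\fa$. Since $U$ is flat and $\fa$ annihilates $\HH(K)$, we have
\[
\HH(K\otimes_RU)\cong\HH(K)\otimes_RU/\fa U=0.
\]
Thus $K\otimes_RU$ is a bounded acyclic complex of modules in $\cW$. Its cycle modules lie in $\cF$ by induction from the right, and in $\cC$ by induction from the left, so the complex is contractible. Its differentials are matrices with entries in $\fa$, hence radical, so it is also minimal. It is therefore the zero complex, and $U=0$.
\end{proof}

\begin{lem}\label{lifting}
Let $W\in\cW$ and $\fp\in\Spec R$. If every element of $R\setminus\fp$ acts surjectively on $W/\fp W$, then $\fp W\in\cC$.
\end{lem}

\begin{proof}
By Lemma \ref{fitting}(1), write $W=U\oplus V$, where $\fp$ acts radically on $U$ and $\fp V=V$. Since $\fp W=\fp U\oplus V$, it suffices to show that $\fp U\in\cC$.

We first show that $U$ is an $R_\fp$-module. Let $s\in R\setminus\fp$, and write $U=U_1\oplus U_2$, where $(s)$ acts radically on $U_1$ and $sU_2=U_2$. The ideal $\fa=\fp+(s)$ acts radically on $U_1$, and $\fa U_1=U_1$ because $\fa W=W$. Hence $U_1=0$ by Lemma \ref{fitting}(2), that is, $sU=U$. Flatness of $U$ then gives $(0:_Us)\cong(0:_Rs)\otimes_RU/sU=0$. So $s$ acts bijectively on $U$.

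Set $n=\dim R_\fp<\infty$ and let $F\in\cF$. By the theorem of Raynaud--Gruson and Jensen \cite{RG71,Jen70}, flat $R_\fp$-modules have projective dimension at most $n$; see also \cite[Theorem 4.9]{NT20}. Let $\Omega$ be an $n$th syzygy of $\fp$ in a resolution by finitely generated free $R$-modules. Tensoring this resolution with $U$ gives a resolution of $\fp\otimes_RU\cong\fp U$ by finite direct sums of copies of $U$. As $\Ext_R^i(F,U)=0$ for $i>0$, dimension shifting yields
\[
\Ext_R^1(F,\fp U)\cong\Ext_R^{n+1}(F,\Omega\otimes_RU)\cong\Ext_{R_\fp}^{n+1}(F_\fp,\Omega\otimes_RU)=0.\qedhere
\]
\end{proof}

As usual, $\kappa(\fp)$ denotes the field $R_\fp/\fp R_\fp$.

\begin{proof}[Proof of Theorem \ref{converse}]
The implication $(1)\Rightarrow(2)$ is Corollary \ref{main_ring}, and $(2)\Rightarrow(3)$ is clear.

Assume (3), and let $F$ be a flat module. Choose an exact sequence $0\to F\to C\to F'\to0$ with $C\in\cC$ and $F'\in\cF$. Then $C$ is flat. As $\cF$ is closed under kernels of surjections, it is enough to prove that $C\in\cF$. Completeness gives an exact sequence $0\to C'\to W\to C\to0$ with $C'\in\cC$ and $W\in\cF$, and then $W\in\cW$ because $\cC$ is closed under extensions. Iterating, we get a resolution
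\[
Y=(\cdots\longrightarrow Y^{-2}\longrightarrow Y^{-1}\longrightarrow Y^0\longrightarrow0)
\]
of $C$ by modules in $\cW$. By (3) we may take $Y$ to be minimal. We claim that the flat module $M=\bigoplus_{i<0}Y^i$ is zero, so that $C\cong Y^0\in\cF$.

Suppose that $M\neq0$, and choose an ideal $\fp$ that is maximal subject to $\fp M\neq M$. Each $s\in R\setminus\fp$ acts surjectively on the nonzero module $M/\fp M$. So does the product of two such elements, and hence $\fp$ is prime. The complex $\overline Y=R/\fp\otimes_RY$ consists of flat, hence torsion-free, modules over the domain $R/\fp$. In negative degrees these modules are also divisible. They are therefore $\kappa(\fp)$-vector spaces, and not all of them are zero. Since $C$ is flat, $\HH^i(\overline Y)=\Tor^R_{-i}(R/\fp,C)=0$ for $i<0$. Consequently there are $i<0$ and $y\in\overline Y{}^i$ with $\overline d{}^i(y)\neq0$.

As $\overline Y{}^{i+1}$ is torsion-free, $\overline d{}^i$ is injective on the line $\kappa(\fp)y$. This line is an injective $R/\fp$-module, so there is a homomorphism $\overline h\colon\overline Y{}^{i+1}\to\overline Y{}^i$ with $\overline h\,\overline d{}^i(y)=y$. Lemma \ref{lifting} gives $\Ext_R^1(Y^{i+1},\fp Y^i)=0$, so $\overline h$ lifts to a homomorphism $h\colon Y^{i+1}\to Y^i$. By Lemma \ref{radical}, the map $1-hd^i$ is an automorphism of $Y^i$. But its reduction modulo $\fp$ annihilates $y\neq0$, a contradiction.
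\end{proof}

The theorem can be stated without reference to a cotorsion pair. To produce one, we use hard truncations in the manner familiar from weight structures \cite{Bon10}.

\begin{cor}\label{intrinsic}
Let $\cW$ be a class of flat $R$-modules closed under finite direct sums and direct summands. Then $\cW$ is the class of flat cotorsion modules if and only if both of the following hold:
\begin{enumerate}
\item[\normalfont(a)] For all semi-flat complexes $Y$ and $Z$ of modules in $\cW$, the canonical map $\Hom_{\sfK(R)}(Y,Z)\to\Hom_{\sfD(R)}(Y,Z)$ is bijective.
\item[\normalfont(b)] Every $R$-complex is isomorphic in $\sfD(R)$ to a minimal semi-flat complex of modules in $\cW$.
\end{enumerate}
\end{cor}

\begin{proof}
The flat cotorsion modules satisfy (a) and (b) by Fact \ref{known} and Theorem \ref{exists}.

Conversely, assume (a) and (b). Let $\cF$ consist of the direct summands of those modules that are isomorphic in $\sfD(R)$ to a semi-flat complex of modules in $\cW$ concentrated in degrees $\geq0$. Define $\cC$ in the same way using degrees $\leq0$. Computing $\Tor$ from such a complex shows that the modules in $\cF$ are flat. By (a), for degree reasons, $\Ext_R^i(F,C)=0$ for all $F\in\cF$, $C\in\cC$, and $i>0$.

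Let $M$ be a module, and let $Y$ be a semi-flat complex of modules in $\cW$ that is isomorphic to $M$ in $\sfD(R)$. Write $Z^i$ and $B^i$ for its cycles and boundaries. The hard truncations $Y^{\leq n}$ are right bounded, hence semi-flat. The degreewise split sequences $0\to Y^{\geq n+1}\to Y\to Y^{\leq n}\to0$ show that the complexes $Y^{\geq n+1}$ are semi-flat as well. The truncations $Y^{\geq0}$ and $Y^{\geq1}$ show that $Z^0$ and $B^1=Z^1$ lie in $\cF$, while $Y^{\leq0}$ and $Y^{\leq-1}$ show that $Y^0/B^0$ and $B^0$ lie in $\cC$. Consider the exact sequences
\[
0\to B^0\to Z^0\to M\to0\quad\text{and}\quad0\to M\to Y^0/B^0\to B^1\to0.
\]
If $\Ext_R^1(M,-)$ vanishes on $\cC$, then the first splits and $M\in\cF$. If $\Ext_R^1(-,M)$ vanishes on $\cF$, then the second splits and $M\in\cC$. Thus $(\cF,\cC)$ is a complete hereditary cotorsion pair.

Clearly $\cW\subseteq\cF\cap\cC$. If $M\in\cF\cap\cC$, then $Z^0\cong M\oplus B^0$ lies in $\cC$, so the sequence $0\to Z^0\to Y^0\to B^1\to0$ splits. Hence $M$ is a direct summand of $Y^0$. This proves $\cW=\cF\cap\cC$.

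Finally, let $X$ be a right bounded complex of modules in $\cW$. It is semi-flat, so by (a) and (b) it is homotopy equivalent to a minimal complex $X'$. The composite $X'\to X\to X'$ of the homotopy equivalences is an isomorphism. So $X'$ is a direct summand of $X$ with contractible complement. By Theorem \ref{converse}, $\cF$ is the class of flat modules, and therefore $\cW$ is the class of flat cotorsion modules.
\end{proof}

\begin{rmk}
When $\cF$ is the class of projective modules, Theorem \ref{converse} is a case of Bass' theorem on perfect rings \cite{Bas60}. Results of the same kind about covers are known for strongly flat modules \cite{BS02} and very flat modules \cite{ST16}. They support Enochs' conjecture that a covering class is closed under direct limits. Bazzoni and \v{S}aroch \cite{BS23} prove that conjecture for cotorsion pairs generated by $\aleph_n$-presented modules, and prove its consistency for those generated by a set. Theorem \ref{converse} concerns complexes rather than covers and restricts the ring, but it needs neither a generating set nor additional axioms.
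\end{rmk}

Our proof of $(3)\Rightarrow(1)$ uses both commutativity and the noetherian property, and we leave the general case open.

\begin{qst}
Does Theorem \ref{converse} hold over every associative ring?
\end{qst}

\section{Terms of minimal replacements and cosupport}\label{section_terms}
\noindent
Let $X$ be an $R$-complex, and let $Y$ be its minimal semi-flat-cotorsion replacement from Theorem \ref{exists}. By Enochs \cite{Eno84}, there are cardinals $\beta^i_\fp(X)$ with
\[
Y^i\cong\prod_{\fp\in\Spec R}\Bigl(R_\fp^{(\beta^i_\fp(X))}\Bigr)^{\wedge}_\fp,
\]
where $(-)^\wedge_\fp$ is $\fp$-adic completion. For a cotorsion module $X$ they are, up to the sign of $i$, the dual Bass numbers of Enochs and Xu \cite{EX97}. When $Y$ is right bounded, they are computed in \cite[Remark 4.5]{NT20} from $\kappa(\fp)\Lotimes_R\RHom_R(R_\fp,X)$. That formula fails for unbounded complexes by \cite[Example 5.11]{NT20}. We show that taking the tensor product first gives a formula that always holds.

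\begin{thm}\label{terms}
Let $X$ be an $R$-complex. For all $\fp\in\Spec R$ and $i\in\ZZ$, one has
\[
\beta^i_\fp(X)=\dim_{\kappa(\fp)}\HH^i\bigl(\RHom_R(R_\fp,R/\fp\Lotimes_RX)\bigr).
\]
\end{thm}

\begin{proof}
As $Y$ is semi-flat, $R/\fp\otimes_RY$ represents $R/\fp\Lotimes_RX$. We check that its terms are cotorsion. Write $(-)^+=\Hom_\ZZ(-,\QQ/\ZZ)$. For a flat cotorsion module $F$, the module $F^{++}$ is flat since $R$ is noetherian. So the pure embedding $F\to F^{++}$ has flat cokernel and splits. Hence $R/\fp\otimes_RF$ is a direct summand of $R/\fp\otimes_RF^{++}\cong\Hom_R(R/\fp,F^+)^+$, which is a character module and therefore cotorsion.

Fact \ref{known} now gives the first of the following isomorphisms in $\sfD(R)$:
\begin{equation}\label{fibre}
\RHom_R(R_\fp,R/\fp\Lotimes_RX)\cong\Hom_R(R_\fp,R/\fp\otimes_RY)\cong\kappa(\fp)\otimes_R\Hom_R(R_\fp,Y).
\end{equation}
The second comes from the natural isomorphism $N\otimes_R\Hom_R(R_\fp,F)\cong\Hom_R(R_\fp,N\otimes_RF)$, valid for $N$ finitely generated and $F$ flat cotorsion \cite[(1.16)]{NT20}. The last complex in \eqref{fibre} has a $\kappa(\fp)$-vector space of dimension $\beta^i_\fp(X)$ in degree $i$, by \cite[(1.15)]{NT20}. Its differential is zero because $Y$ is minimal, by \cite[Theorem 2.3]{NT20}. None of these three results assumes finite Krull dimension.
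\end{proof}

The \emph{cosupport} $\cosupp_RZ$ of a complex $Z$ consists of the primes $\fp$ for which $\RHom_R(\kappa(\fp),Z)$ is not acyclic. Part (1) below may be compared with \cite[Theorem 5.4]{NT20}. Part (2) is a counterpart of \cite[Proposition 4.2]{CFT23} that requires neither boundedness nor finite Krull dimension.

\begin{cor}
Let $X$ be an $R$-complex with minimal semi-flat-cotorsion replacement $Y$. The following hold.
\begin{enumerate}
\item[\normalfont(1)] $\bigcup_{i\in\ZZ}\cosupp_RY^i=\{\fp\in\Spec R\mid\fp\in\cosupp_R(R/\fp\Lotimes_RX)\}$.
\item[\normalfont(2)] $\fd_RX=\sup\{i\mid\HH^{-i}(\RHom_R(R_\fp,R/\fp\Lotimes_RX))\neq0\text{ for some }\fp\}$.
\end{enumerate}
\end{cor}

\begin{proof}
(1): By \cite[\S1]{NT20}, one has $\fp\in\cosupp_RY^i$ exactly when $\beta^i_\fp(X)\neq0$. Let $V$ be the last complex in \eqref{fibre}. Adjunction gives
\[
\RHom_R(\kappa(\fp),R/\fp\Lotimes_RX)\cong\RHom_R(\kappa(\fp),V).
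\]
Since $V$ is a direct sum of shifts of $\kappa(\fp)$, the right side is acyclic if and only if $V=0$, that is, if and only if $\beta^i_\fp(X)=0$ for all $i$.

(2): Combine Theorems \ref{exists} and \ref{terms}.
\end{proof}

\appendix
\section{Minimal replacements for DG modules and sheaves}
\noindent
Proposition \ref{abstract_split} does not treat a complex one degree at a time, so it also applies where truncations are unavailable. We give two such applications.

Let $A$ be a $\ZZ$-graded DG ring, with no boundedness condition, and write $(-)^\natural$ for the underlying graded object. A DG module $Y$ is \emph{semi-flat} if $Y^\natural$ is flat over $A^\natural$ and $-\otimes_AY$ preserves acyclicity. It is \emph{semi-flat-cotorsion} if, in addition, $Y^\natural$ is a cotorsion graded module and $\Hom_A(P,Y)$ is acyclic for each acyclic semi-flat DG module $P$. Minimality is defined as for complexes. For an ordinary ring these definitions agree with the earlier ones. Flat and cotorsion DG modules are studied by Positselski and \v{S}\v{t}ov\'{\i}\v{c}ek \cite{PS24}, and the passage to the ring $A[\delta]$ below is a standard device in that setting.

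\begin{thm}\label{DG}
Let $A$ be a DG ring.
\begin{enumerate}
\item[\normalfont(1)] If $Y$ is a DG $A$-module with $Y^\natural$ flat cotorsion, then $Y=Y'\oplus Y''$ with $Y'$ minimal and $Y''$ contractible. Both summands are unique up to isomorphism.
\item[\normalfont(2)] Every DG $A$-module is isomorphic in $\sfD(A)$ to a minimal semi-flat-cotorsion DG module, which is unique up to isomorphism of DG modules.
\end{enumerate}
\end{thm}

\begin{proof}
(1): The DG modules $Z$ with $Z^\natural$ flat form an exact category $\cE$ with exact direct limits. As in \eqref{cone}, morphisms $Z\to\cone(1_Y)$ correspond naturally to homomorphisms $Z^\natural\to Y^\natural$ of degree zero. Hence $\cone(1_Y)$ is injective in $\cE$ whenever $Y^\natural$ is flat cotorsion. The proof of Theorem \ref{main} now applies, with $\cA$ the category of such DG modules and $\cW$ the class of contractible ones.

(2): Let $B=A[\delta]$ be the graded ring obtained from $A^\natural$ by adjoining an element $\delta$ of degree $1$, subject to $\delta^2=0$ and $\delta a-(-1)^{|a|}a\delta=da$. It is free on $1$ and $\delta$ as a left and as a right $A^\natural$-module. DG $A$-modules are the same as graded $B$-modules, on either side.

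We claim that a DG module $P$ is flat over $B$ if and only if it is acyclic and semi-flat. As a DG module, $B$ is a shift of $\cone(1_A)$. So the forward implication follows from Lazard's theorem. Conversely, let $P$ be acyclic and semi-flat, and let $P^+$ be its graded character module. Then $P^+$ is acyclic, hence so is $\Hom_A(P^+,P^+)\cong(P^+\otimes_AP)^+$. Thus $P^+$ is contractible, and it is a direct summand of $\cone(1_{P^+})$. As $(P^+)^\natural$ is injective, the analogue of \eqref{cone} shows that this cone is an injective graded right $B$-module. So $P^+$ is injective over $B$, and $P$ is flat over $B$.

Now let $X$ be a DG module, and choose a semi-free resolution $F\to X$. Flat and cotorsion graded $B$-modules form a complete cotorsion pair; see \cite{BEE01} and, for the graded case, \cite{GLT01}. Hence there is an exact sequence
\[
0\longrightarrow F\longrightarrow Y\longrightarrow P\longrightarrow0
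\]
with $Y$ cotorsion and $P$ flat over $B$. By the claim, $F\to Y$ is a quasi-isomorphism and $Y$ is semi-flat. For a flat graded $A^\natural$-module $G$ we have
\[
\Ext^1_{A^\natural}(G,Y^\natural)\cong\Ext^1_B(B\otimes_{A^\natural}G,Y)=0,
\]
so $Y^\natural$ is cotorsion. If $Q$ is acyclic and semi-flat and $f\colon Q\to Y$ is a morphism, then the sequence $0\to Y\to\cone(f)\to Q[1]\to0$ splits by the claim, so $f$ is null-homotopic. Applying this to all shifts of $Q$ shows that $\Hom_A(Q,Y)$ is acyclic. Thus $Y$ is semi-flat-cotorsion, and its minimal summand from (1) is the desired replacement.

For uniqueness, let $Y$ and $Z$ be semi-flat-cotorsion. The cone of a semi-free resolution of $Y$ is acyclic and semi-flat, so $\Hom_{\sfK(A)}(Y,Z)\to\Hom_{\sfD(A)}(Y,Z)$ is bijective. Two minimal replacements are therefore homotopy equivalent, and Lemma \ref{unique}(1) shows that they are isomorphic.
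\end{proof}

Next, let $\cG$ be a Grothendieck category with an abelian model structure. Call an object \emph{bifibrant} if it is fibrant and cofibrant, and let $\cW$ be the class of trivial bifibrant objects. We use two standard facts. First, the pairs (cofibrant, trivially fibrant) and (trivially cofibrant, fibrant) are complete cotorsion pairs; see Hovey \cite[Theorem 2.2]{Hov02}. Second, the homotopy category is equivalent to the category of bifibrant objects modulo $\cW$; see Gillespie \cite[\S4]{Gil11}.

\begin{thm}\label{model}
Assume that the cofibrant objects, or the trivially cofibrant objects, are closed under direct limits in $\cG$. Every object of $\cG$ is then weakly equivalent to a bifibrant object $Y$ such that each weak equivalence $Y\to Y$ is an isomorphism. Every bifibrant object weakly equivalent to $Y$ is isomorphic to $Y\oplus W$ for some $W\in\cW$.
\end{thm}

\begin{proof}
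Let $\cE$ be whichever of the two classes is closed under direct limits. It is closed under extensions and contains $\cW$, and $\Ext^1_\cG(E,W)=0$ for $E\in\cE$ and $W\in\cW$. By Example \ref{examples} and Lemma \ref{End}, objects of $\cW$ have semiregular endomorphism rings.

Let $X$ be bifibrant. There are exact sequences
\[
0\to K\to P\to X\to0\quad\text{and}\quad0\to X\to I\to Q\to0,
\]
where $P$ is trivially cofibrant, $K$ is fibrant, $I$ is trivially fibrant, and $Q$ is cofibrant. Closure under extensions shows that $P,I\in\cW$. For $W\in\cW$ we have $\Ext^1_\cG(W,K)=0=\Ext^1_\cG(Q,W)$, so $P\to X$ is a $\cW$-precover and $X\to I$ is a $\cW$-preenvelope. By Proposition \ref{abstract_split}, $X$ is the direct sum of a $\cW$-minimal bifibrant object and an object of $\cW$. Both assertions now follow from Lemma \ref{unique}(1) and the description of the homotopy category.
\end{proof}

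For a quasi-compact semi-separated scheme, Gillespie \cite[\S6]{Gil07} constructs the flat model structure on complexes of quasi-coherent sheaves. It is abelian, and its weak equivalences are the quasi-isomorphisms. Its trivially cofibrant objects are the acyclic complexes with flat cycles. Its fibrant objects are the complexes of cotorsion sheaves that receive only null-homotopic maps from trivially cofibrant objects. We call the bifibrant objects \emph{semi-flat-cotorsion}; on an affine scheme this is the earlier notion.

\begin{cor}\label{schemes}
On a quasi-compact semi-separated scheme, every complex of quasi-coherent sheaves is isomorphic in the derived category to a minimal semi-flat-cotorsion complex, which is unique up to isomorphism of complexes.
\end{cor}

\begin{proof}
Acyclic complexes with flat cycles are closed under direct limits, so Theorem \ref{model} applies. The complex $Y$ it provides is minimal, since homotopy equivalences are quasi-isomorphisms. Any other replacement is isomorphic to $Y\oplus W$, where $W$ is trivially cofibrant and fibrant, hence contractible. If this replacement is minimal, then $W=0$.
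\end{proof}

\end{document}
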